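\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\bM}{\mathbb{M}}

\title[Quadrangles with regular lines]{The Moufang condition for generalized quadrangles with regular lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mS$ be a thick generalized quadrangle, finite or infinite, all of whose lines are regular. We prove a theorem of von Staudt type: if only the identity projectivity of a line fixes three points, then $\mS$ is Moufang. We also prove that $\mS$ is Moufang if and only if its nets satisfy the little Desargues axiom. Both results rest on the fact that the rosettes of ovoids subtended in a grid of $\mS$ define Moufang sets with abelian root groups.
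\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

By a theorem of Ronan \cite{Ronan}, a thick generalized hexagon whose points are all distance-$2$-regular is Moufang. The corresponding question for quadrangles is whether a thick generalized quadrangle with only regular lines (dually, only regular points) must be Moufang; compare Problem 8 in \cite[Appendix E]{HVM}.

Positive answers are known under further assumptions. We state them for lines, and refer to \S\ref{Def} for definitions. Schroth \cite{Schroth} treated the case in which the nets of the lines are affine planes. Thas and Van Maldeghem \cite{TVM} treated \emph{finite} quadrangles whose dual nets satisfy the axiom of Veblen. Struyve and Van Maldeghem \cite{SVM} allowed infinite quadrangles, and assumed either that axiom or the little Desargues axiom, but they needed regular \emph{points} as well as regular lines. This leaves only the mixed quadrangles, which live in characteristic $2$. In another direction, Brouns, Tent and Van Maldeghem \cite{BTVM} used groups of projectivities to characterize the finite classical quadrangles with regular lines, and the symplectic quadrangles over quadratically closed fields.

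In this paper we assume neither finiteness nor regularity of points. Our first result is an analogue of the classical theorem that a projective plane is Pappian when only the identity projectivity fixes three points.

\begin{theorem}\label{MT1}
Let $\mS$ be a thick generalized quadrangle all of whose lines are regular. If every projectivity of a line that fixes three points is the identity, then $\mS$ is Moufang.
\end{theorem}

The orthogonal quadrangles over arbitrary fields and the mixed quadrangles satisfy these hypotheses. The second result characterizes \emph{all} Moufang quadrangles with regular lines.

\begin{theorem}\label{MT2}
Let $\mS$ be a thick generalized quadrangle all of whose lines are regular. Then $\mS$ is Moufang if and only if the net of every line satisfies the little Desargues axiom.
\end{theorem}

\begin{corollary}\label{Veblen}
Let $\mS$ be a thick generalized quadrangle all of whose lines are regular. If the dual net of every line satisfies the axiom of Veblen, then $\mS$ is Moufang.
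\end{corollary}

In each case, $\mS$ is then known by the classification of Tits and Weiss \cite{TW}.

The proofs use subtended ovoids and their rosettes, as studied by Brown \cite{Brown} and, without finiteness assumptions, by J.~A. Thas and K. Thas \cite{TT}. Here the subquadrangle is a grid $G$, which need not be a geometric hyperplane. We first show that every rosette in $G$ is a coset of an abelian permutation group. We deduce that every point outside $G$ defines a Moufang set on each line of $G$, and that $\mS$ is Moufang as soon as all the Moufang sets so defined on a line coincide. Up to that point only the regularity of the lines is used. The last two sections prove the coincidence under the hypotheses of the two theorems.

We do not decide whether regularity of the lines alone implies the Moufang condition. Remark \ref{last} says exactly what is missing.

\section{Definitions}\label{Def}

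\subsection{Quadrangles}
A \emph{generalized quadrangle} is a point-line geometry in which two points are on at most one line, and a point not on a line $L$ is collinear with exactly one point of $L$. In particular there are no triangles. It is \emph{thick} if every element is incident with at least three others. We regard lines as sets of points and write $x\sim y$ for collinearity. Noncollinear points, and disjoint lines, are called \emph{opposite}.

Maps act on the right. For opposite lines $L,M$, the \emph{perspectivity} $[L,M]$ sends a point of $L$ to the point of $M$ collinear with it. Dually, for opposite points $u,v$, the map $[u,v]$ sends a line on $u$ to the line on $v$ that meets it. The products of perspectivities that start and end at $L$ form the \emph{group of projectivities} $\Pi(L)$.

\subsection{Grids}
A \emph{grid} is a full subquadrangle with two lines on each point. Its lines fall into two classes, the \emph{rows} and the \emph{columns}; the two roles are interchangeable. To say that all lines are \emph{regular} is to say that any two opposite lines lie in a grid. This grid is unique, and we say that the two lines \emph{span} it.

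\emph{From now on, $\mS$ is a thick generalized quadrangle all of whose lines are regular.}

A line with two points in a grid $G$ is a line of $G$. A line with exactly one point in $G$ is \emph{tangent} to $G$.

Let $L,M$ be distinct lines on a point $a$, and put $L^*=L\setminus\{a\}$, $M^*=M\setminus\{a\}$. Let $\mG(L,M)$ be the set of grids containing $L$ and $M$. For $H\in\mG(L,M)$ and $b\in L^*$, let $H_b$ be the line of $H$ on $b$ other than $L$. Define $H_c$ for $c\in M^*$ in the same way, and put $(b,c)_H=H_b\cap H_c$. The map $H\mapsto H_b$ is a bijection from $\mG(L,M)$ to the set of lines on $b$ other than $L$, and $[b,c]$ sends $H_b$ to $H_c$. Two distinct members of $\mG(L,M)$ meet exactly in $L\cup M$.

\subsection{Nets}
The \emph{net} $\mN_L$ of a line $L$ has as points the grids containing $L$, and as lines the lines of $\mS$ that meet $L$ in one point. The net lines through $a\in L$ form a parallel class, the \emph{class $a$}. Every net point is on one line of each class, and two nonparallel net lines have exactly one net point in common.

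The \emph{little Desargues axiom} is the following statement; it is the dual of the condition (LD) of \cite{SVM}.
\begin{itemize}
\item[(LD)] Let $PQR$ and $P'Q'R'$ be triangles of the net with parallel corresponding sides, none of class $a$. If $P,P'$ are on a line of class $a$, and so are $Q,Q'$, then so are $R,R'$.
\end{itemize}
The dual of $\mN_L$ satisfies the \emph{axiom of Veblen} if each of its lines that meets two sides of a triangle in distinct points also meets the third side.

We will twice use the following standard fact.

\begin{observation}\label{simply}
In a complete multipartite graph with at least three parts, every closed path can be contracted across triangles. So if bijections attached to the edges compose to the identity around all triangles, then they do so around all closed paths. \qed
\end{observation}

\subsection{Moufang conditions}
A \emph{root} is a path of length $4$ in the incidence graph. It is \emph{Moufang} if the collineations fixing every element incident with one of its three inner elements act transitively on the ordinary quadrangles containing it. The quadrangle is \emph{Moufang} if all roots are. By Tent's theorem \cite{Tent}, a thick generalized quadrangle is Moufang as soon as all roots whose middle element is a line are Moufang.

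A line $M$ is an \emph{axis of symmetry} if the collineations fixing every line that meets $M$ act transitively on $L\setminus M$, for each line $L\ne M$ meeting $M$. Every root with middle element $M$ is then Moufang.

A \emph{Moufang set} on a set $\Omega$ with $|\Omega|\geq 3$ is a family $(U_p)_{p\in\Omega}$ of permutation groups, its \emph{root groups}, such that $U_p$ fixes $p$ and is regular on $\Omega\setminus\{p\}$, and $\tau^{-1}U_q\tau=U_{q\tau}$ for all $p,q\in\Omega$ and $\tau\in U_p$.

\subsection{Rosettes}
Let $G$ be a grid with set of rows $I$ and set of columns $J$. We identify each row with $J$ and each column with $I$. These identifications agree with the perspectivities between lines of $G$.

A point $z\notin G$ is collinear with one point of each line of $G$. These points form the ovoid \emph{subtended} by $z$, which is the graph of a bijection $\hat z\colon J\to I$. If $N$ is a tangent line, the ovoids subtended by the points of $N\setminus G$ form the \emph{rosette} of $N$. For a row $L$ and a column $M$ we put
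\[
T_L(G,N)=\{\hat y\hat z^{-1} : y,z\in N\setminus G\},\qquad
T_M(G,N)=\{\hat y^{-1}\hat z : y,z\in N\setminus G\}.
\]
These are sets of permutations of $L$ and of $M$, respectively.

\section{The group of a rosette}

We start with an elementary consequence of regularity.

\begin{lemma}\label{invol}
If $u,v,w$ are pairwise opposite points, then $([u,v][v,w][w,u])^2=1$.
\end{lemma}
\begin{proof}
Let $K$ be a line on $u$, and put $K'=K[u,v]$, $K''=K'[v,w]$. If $K''$ meets $K$, then $K$ is fixed by the product. Otherwise $K$ and $K''$ span a grid, which contains $u,v,w$. Each of the three perspectivities sends rows of this grid to columns, and columns to rows. So their product interchanges the two lines of the grid on $u$.
\end{proof}

Recall that two transitive permutation groups that centralize each other are regular, and each is the full centralizer of the other. Hence three pairwise commuting transitive groups are equal and abelian.

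\begin{proposition}\label{cube}
Let $L,M,N$ be distinct lines on a point $a$, and let $G\in\mG(L,M)$. There are an abelian group $(A,+)$, acting regularly on a subset $O(G,N)$ of $\mG(L,M)$ that contains $G$, and identifications of $L^*$, $M^*$ and $N^*$ with $A$, such that the following hold for $b\in L^*$, $c\in M^*$, $z\in N^*$ and $\theta\in A$.
\begin{itemize}
\item[(i)] $(b,c)_{G\theta}\sim z$ if and only if $b+c+z+2\theta=0$.
\item[(ii)] The line on $(b,c)_{G\theta}$ that meets $N$ contains $(b+\theta,c+\theta)_G$.
\item[(iii)] If $H\in\mG(L,M)$, and some line meets each of $N^*$, $G\setminus(L\cup M)$ and $H\setminus(L\cup M)$, then $H\in O(G,N)$.
\item[(iv)] $T_L(G,N)$ is the group that fixes $a$ and acts on $L^*$ by the translations of $A$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(v)] If $X\in\mG(L,N)$ shares with $G$ a line other than $L$, then $T_L(G,N)=T_L(X,M)$.
\end{itemize}
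\end{proposition}

\begin{proof}
Matching grids that have the same second line on $b$, on $z$ or on $c$ gives bijections
\[
\mG(L,M)\xrightarrow{\ \pi_b\ }\mG(L,N)\xrightarrow{\ \pi_z\ }\mG(M,N)\xrightarrow{\ \pi_c\ }\mG(L,M).
\]
Under $H\mapsto H_b$, their product corresponds to $[b,z][z,c][c,b]$. So $(\pi_b\pi_z\pi_c)^2=1$ by Lemma \ref{invol}. The product fixes $H$ exactly when one line on $z$ meets both $H_b$ and $H_c$. As there are no triangles,
\begin{equation}\label{fix}
H\pi_b\pi_z\pi_c=H\iff (b,c)_H\sim z .
\end{equation}

Choose $b_0,c_0$ arbitrarily, let $z_0\sim(b_0,c_0)_G$, and put
\[
h=\pi_{b_0}\pi_{z_0}\pi_{c_0},\quad
\alpha_b=\pi_b\pi_{b_0}^{-1},\quad
\delta_z=\pi_{b_0}\pi_z\pi_{z_0}^{-1}\pi_{b_0}^{-1},\quad
\beta_c=\pi_{b_0}\pi_{z_0}\pi_c h^{-1}.
\]
These are permutations of $\mG(L,M)$. We have $Gh=G$, $h^2=1$, $\alpha_{b_0}=\delta_{z_0}=\beta_{c_0}=1$ and
\[
\pi_b\pi_z\pi_c=\alpha_b\delta_z\beta_c h .
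\]
Hence $h$ inverts every product $\alpha_b\delta_z\beta_c$. In particular it inverts each single factor, and each product of two factors. It follows that $\alpha_b$, $\delta_z$ and $\beta_c$ commute pairwise.

By \eqref{fix}, $(b,c)_G\sim z$ if and only if $G\alpha_b\beta_c\delta_z=G$. In this relation any two of $b,c,z$ determine the third uniquely. So the set $O=\{G\delta_z^{-1}: z\in N^*\}$ is listed without repetition by the elements $G\alpha_b\beta_c$, when either one of $b,c$ is fixed and the other varies. Thus $O=\{G\alpha_b\}_b=\{G\beta_c\}_c$, and all $\alpha_b$ and $\beta_c$ permute $O$. Interchanging the roles of $\beta$ and $\delta$, we see that $O=\{G\delta_z\}_z$ and that all $\delta_z$ permute $O$.

The three families therefore generate three pairwise commuting transitive groups on $O$. These are one and the same regular abelian group $A$. Put $O(G,N)=O$, and identify $b,c,z$ with the restrictions of $\alpha_b,\beta_c,\delta_z$ to $O$. These identifications are bijective.

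(i) Since $h$ sends $G\theta$ to $G(-\theta)$, this follows from \eqref{fix}.

(ii) Put $H=G\theta$. Then $H\alpha_b=G\alpha_{b+\theta}$, so $H\pi_b=G\pi_{b+\theta}$. This grid has $H_b$, $G_{b+\theta}$ and $N$ in one class of lines. So the line joining $(b,c)_H$ to a point $z$ of $N$ meets $G_{b+\theta}$. The intersection is collinear with $z$, and by (i) it is $(b+\theta,c+\theta)_G$.

(iii) Let the line $K$ contain $(b,c)_H$ and $(b',c')_G$ and meet $N^*$. Then $H\pi_b$ and $G\pi_{b'}$ are both the grid spanned by $K$ and $L$. Hence $H=G\alpha_{b'}\alpha_b^{-1}\in O$.

(iv) By (i), $\hat z$ is the map $b\mapsto -b-z$.

(v) Choose $b_0$ on the common line, so that $X=G\pi_{b_0}$. Then $X_b=H_b$ for $H=X\pi_b^{-1}=G(-b)$. The point $X_b\cap X_z$ is collinear with $c$ if and only if it equals $(b,c)_H$, that is, if and only if $(b,c)_H\sim z$. By (i) this means $b=c+z$. So $T_L(X,M)$ also consists of the translations of $A$.
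\end{proof}

Next we show that these groups consist of projectivities, and we compare them for different tangent lines.

\begin{lemma}\label{triangle}
Let $N$ be tangent to a grid $G$, and let $L$ be a row that does not meet $N$. The nontrivial elements of $T_L(G,N)$ are the maps $[L,N][N,R][R,L]$, where $R\neq L$ is a row that does not meet $N$.
\end{lemma}
\begin{proof}
Fix $y\in N\setminus G$, and put $j_R=R\hat y^{-1}\in J$ for every row $R$. Let $z\in N\setminus G$ and $\tau=\hat y\hat z^{-1}$. The point of $R$ collinear with $z$ lies in the column $j_R\tau$. So $[L,N][N,R][R,L]$ sends $j_L\tau$ to $j_R\tau$ for every $\tau\in T_L(G,N)$. As this group is abelian, the map is its unique element that sends $j_L$ to $j_R$. Finally, $j_R$ runs through all columns other than $j_L$ and the column meeting $N$.
\end{proof}

\begin{lemma}\label{transport}
Let $G,X$ be distinct grids with a common row $L$ and a common column $M$. Then $T_L(G,X_c)$ does not depend on $c\in M^*$.
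\end{lemma}
\begin{proof}
Put $a=L\cap M$, and let $\tau=[L,X_c][X_c,R][R,L]$ be a nontrivial element of $T_L(G,X_c)$. The grid $Y$ spanned by $X_c$ and $R$ contains $M$. Let $N$ be its second line on $a$. Then $N\ne L$, since otherwise $G=Y=X$.

Every line other than $M$ that meets $X_c$ and $R$ also meets $N^*$. By Proposition \ref{cube}(iii), $X=G\theta\in O(G,N)$ for some $\theta\ne0$, and by part (ii), $\tau$ is the map $b\mapsto b+\theta$. Now let $d\in M^*$ and $R'=G_{d+\theta}$. Part (ii) also gives $\tau=[L,X_d][X_d,R'][R',L]$. Hence $\tau\in T_L(G,X_d)$.
\end{proof}

\begin{corollary}\label{compare}
Let $G\in\mG(L,M)$ and $a=L\cap M$.
\begin{itemize}
\item[(i)] For every tangent line $N$ meeting $M$ there is a tangent line $N'$ on $a$ with $T_L(G,N)=T_L(G,N')$.
\item[(ii)] If $N,N'$ are tangent lines on $a$, and $O(G,N)\cap O(G,N')$ contains a grid $X\ne G$, then $T_L(G,N)=T_L(G,N')$.
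\end{itemize}
\end{corollary}
\begin{proof}
(i) Take a row $R\ne L$ that does not meet $N$. Apply Lemma \ref{transport} to $G$ and the grid spanned by $N$ and $R$, and let $N'$ be the row of the latter on $a$.

(ii) Fix $c\in M^*$ and write $X=G\theta$ in $O(G,N)$. By Proposition \ref{cube}(ii), the grid spanned by $X_c$ and $G_{c+\theta}$ has $N$ as a row. It shares $M$ and $G_{c+\theta}$ with $G$, so Lemma \ref{transport} gives $T_L(G,N)=T_L(G,X_c)$. The same holds for $N'$.
\end{proof}

\section{Moufang sets}

Let $G$ be a grid and $z\notin G$. For a column $j$, let $N$ be the line on $z$ that meets $j$, and let $U_j(z)$ be the group $T_L(G,N)$, acting on $J$. Define $U_i(z)$, acting on $I$, in the same way for a row $i$.

\begin{theorem}\label{MS}
The family $(U_j(z))_{j\in J}$ is a Moufang set with abelian root groups. It does not change when $z$ moves along a tangent line. On each row $L$, its root groups lie in $\Pi(L)$.
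\end{theorem}
\begin{proof}
By Proposition \ref{cube}(iv), $U_j(z)$ is abelian, fixes $j$ and is regular on $J\setminus\{j\}$. It consists of projectivities by Lemma \ref{triangle}.

Let $y,z\notin G$ lie on a line $N$ that is tangent at the intersection of the row $i$ and the column $j$. Clearly $U_j(y)=U_j(z)$. If $k\ne j$ is a column, then $N$ and $k$ span a grid that shares $i$ and $k$ with $G$. The lines from $y$ and $z$ to $k$ are rows of this grid other than $i$. So $U_k(y)=U_k(z)$ by Lemma \ref{transport}. The same holds for rows.

By definition, $\hat y^{-1}U_k(y)\hat y=U_{k\hat y}(y)$, and likewise for $z$. So for $\tau=\hat y\hat z^{-1}$ we obtain
\[
\tau^{-1}U_k(z)\tau=\hat z\,U_{k\hat y}(y)\,\hat z^{-1}=\hat z\,U_{k\hat y}(z)\,\hat z^{-1}=U_{k\tau}(z).
\]
Every element of $U_j(z)$ is such a $\tau$.
\end{proof}

For a line $L$ of $G$, we write $\bM_L(G,z)$ for the resulting Moufang set on $L$. Perspectivities between lines of $G$ are isomorphisms of these Moufang sets. The next lemma lets us pass from one grid to another.

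\begin{lemma}[Exchange]\label{exchange}
Let $G,X$ be distinct members of $\mG(L,M)$, and let $x\in G\setminus X$ and $z\in X\setminus G$. Then $\bM_L(G,z)=\bM_L(X,x)$.
\end{lemma}
\begin{proof}
The set $X\setminus G$ is connected by lines tangent to $G$. So the left side does not depend on $z$, and similarly the right side does not depend on $x$. At $b\in L^*$ the two root groups are therefore $T_L(G,X_b)$ and $T_L(X,G_b)$. They are equal by Proposition \ref{cube}(v), applied to the lines $L,G_b,X_b$ on $b$. The root group at the remaining point of $L$ is determined by the others.
\end{proof}

\begin{lemma}\label{twostep}
Let $N$ be tangent to $G$ at $a$, and let $z\in N\setminus\{a\}$. Let $R$ be a row and $C$ a column of $G$, neither on $a$. Then $[R,N][N,C]$ is an isomorphism from $\bM_R(G,z)$ to $\bM_C(G,z)$.
\end{lemma}
\begin{proof}
Let $L$ and $M$ be the row and the column on $a$, and put $b=L\cap C$, $c=M\cap R$. Let $Y$ be the grid spanned by $R,N$, and $X$ the grid spanned by $C,N$. Then $G\cap Y=R\cup M$ and $G\cap X=C\cup L$, so that $b\in X\setminus Y$ and $c\in Y\setminus X$. The grids $X$ and $Y$ share $N$ and the line from $R\cap C$ to $N$. Three applications of Lemma \ref{exchange} give
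\begin{align*}
\bM_R(G,z)=\bM_R(Y,b)&\xrightarrow{[R,N]}\bM_N(Y,b)=\bM_N(X,c)\\
&\xrightarrow{[N,C]}\bM_C(X,c)=\bM_C(G,z).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{rotation}
Any three points of $L$ are permuted cyclically by an element of $\Pi(L)$ that is an automorphism of $\bM_L(G,z)$.
\end{corollary}
\begin{proof}
Let $C_1,C_2,C_3$ be the columns on the three points. Put $R_n=C_n\hat z$, write $p_{mn}=R_m\cap C_n$, and let $N_n$ be the line joining $z$ to $p_{nn}$. The maps $[R_2,N_1][N_1,C_3]$ and $[C_3,N_2][N_2,R_1]$ act in turn as
\[
(p_{21},p_{22},p_{23})\longmapsto(p_{13},p_{33},p_{23})\longmapsto(p_{13},p_{11},p_{12}).
\]
Both are isomorphisms by Lemma \ref{twostep}. Now identify $R_2$ and $R_1$ with $L$.
\end{proof}

\section{Symmetries}

We say that $\mS$ satisfies \emph{Condition} (U) if, for every line $L$, the Moufang set $\bM_L(G,z)$ does not depend on the grid $G$ containing $L$ or on the point $z\notin G$. By Corollary \ref{compare}(i), this is the same as asking that, for each $a\in L$, the group $T_L(G,N)$ does not depend on $G$ or on the tangent line $N$ on $a$.

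\begin{proposition}\label{sym}
If Condition {\rm (U)} holds, then every line is an axis of symmetry, and $\mS$ is Moufang.
\end{proposition}
\begin{proof}
Fix a line $M$. For each line $L\ne M$ meeting $M$, let $T_L$ be the root group at $L\cap M$ of the Moufang set on $L$. If two such lines $L,R$ are opposite, then they lie in a grid, so $[L,R]$ induces an isomorphism $T_L\to T_R$.

Let $L,N,R$ be pairwise opposite lines meeting $M$. If $N$ lies in the grid spanned by $L$ and $R$, then $[L,N][N,R][R,L]=1$. Otherwise this product lies in $T_L$ by Lemma \ref{triangle}. In both cases it centralizes $T_L$. By Observation \ref{simply}, an element of any one of the groups therefore extends to a family of elements $\tau_L\in T_L$ with
\begin{equation}\label{family}
\tau_L[L,R]=[L,R]\tau_R\qquad\text{whenever $L$ and $R$ are opposite.}
\end{equation}

Every point outside $M$ is on exactly one line $L$ meeting $M$. So the $\tau_L$ define a permutation $\sigma$ of the points of $\mS$, which fixes $M$ pointwise and stabilizes every line meeting $M$. Let $x,y$ be distinct points of a line opposite $M$, with $x\in L$ and $y\in R$. Then $y=x[L,R]$, and \eqref{family} gives $x\sigma\sim y\sigma$. The same applies to $\sigma^{-1}$. Hence $\sigma$ is a collineation, and $M$ is an axis of symmetry. By Tent's theorem, $\mS$ is Moufang.
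\end{proof}

\section{Comparison of root groups, I --- projectivities}

\begin{proof}[Proof of Theorem \ref{MT1}]
We verify Condition (U) for a line $L$. There is only one Moufang set on three points, so assume $|L|\geq4$. Put $\Pi=\Pi(L)$.

For distinct $p,q,r\in L$ there is at most one $\rho_{pqr}\in\Pi$ with $p\mapsto q\mapsto r\mapsto p$. By Corollary \ref{rotation} it exists, and it is an automorphism of \emph{every} $\bM_L(G,z)$. Let $P$ be the group generated by all $\rho_{pqr}$; it is normal in $\Pi$.

Fix $a\in L$. The stabilizer $P_a$ is nontrivial, because for distinct $a,p,q,r$ the element $\rho_{apq}\rho_{apr}^{-1}$ fixes $a$ and sends $q$ to $r$. Let $T$ and $T'$ be the root groups at $a$ of two of the Moufang sets. Both lie in $\Pi_a$ and are normalized by $P_a$.

Let $1\ne\tau\in T$. An element of $\Pi_a$ that commutes with $\tau$ and fixes a point $p\ne a$ also fixes $p\tau$, and so is trivial. Since $T$ is abelian and transitive on $L\setminus\{a\}$, it follows that
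\begin{equation}\label{cent}
C_{\Pi_a}(\tau)=T.
\end{equation}
The same holds for $T'$. So it suffices to show that $T\cap T'\neq1$.

Put $D=T\cap P$ and $D'=T'\cap P$. We have $[P_a,T]\leq D$. If $D=1$, then \eqref{cent} gives $P_a\leq T$, so $P_a=D=1$, a contradiction. Hence $D\ne1$, and likewise $D'\ne1$. Both groups are normal in $P_a$, so $[D,D']\leq T\cap T'$. If $[D,D']\ne1$, we are done. Otherwise \eqref{cent} gives $1\neq D'\leq T\cap T'$.

Thus $T=T'$, and Proposition \ref{sym} applies.
\end{proof}

\section{Comparison of root groups, II --- nets}

Fix a line $L$. For $a\in L$, let $Z_a$ be the group of automorphisms of $\mN_L$ that stabilize every parallel class and every line of class $a$. An element of $Z_a$ that stabilizes a line of another class fixes it pointwise. It then stabilizes all lines of a third class, and so is trivial. Thus $Z_a$ acts freely on each class other than $a$.

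The first lemma is the usual construction of translations in an affine plane, carried out in a net.

\begin{lemma}\label{translation}
If $|L|\geq4$ and $\mN_L$ satisfies {\rm (LD)}, then some abelian group of automorphisms of $\mN_L$ is regular on the net points and stabilizes every parallel class.
\end{lemma}
\begin{proof}
Fix $a\in L$. We want to assign to each net line $K$ not of class $a$ a parallel line $K'$, in such a way that for nonparallel $K_1,K_2$ the net points $K_1\cap K_2$ and $K_1'\cap K_2'$ are on a common line of class $a$. Under this rule $K_1'$ determines $K_2'$, and conversely. Going around three pairwise nonparallel lines returns the initial choice: this is clear if they are concurrent, and is (LD) otherwise. There are at least three classes besides $a$. So by Observation \ref{simply}, any choice of $K_0'$ for one line $K_0$ extends to a unique assignment.

By uniqueness, the assignment that starts from $K_0'\mapsto K_0$ is its inverse. The rule shows that concurrent lines go to concurrent lines, so we obtain an element of $Z_a$. Hence $Z_a$ is regular on each class other than $a$.

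For $a\ne b$, the groups $Z_a$ and $Z_b$ normalize each other and meet trivially, so they commute. Any three of the groups act regularly on a fourth class, so each is abelian. Together they generate an abelian group that is transitive, hence regular, on the net points.
\end{proof}

\begin{lemma}\label{unique}
If $\mN_L$ satisfies {\rm (LD)} and $a\in L$, then $T_L(G,N)$ does not depend on the grid $G$ containing $L$ or on the tangent line $N$ on $a$.
\end{lemma}
\begin{proof}
We may assume $|L|\geq4$. Identify the net points with the group $(V,+)$ of Lemma \ref{translation}. The net lines of class $b$ are the cosets of a subgroup $V_b$, and any two of these subgroups are complementary. Fix $b_0\in L^*=L\setminus\{a\}$ and put $W=V_{b_0}$. For $b\in L^*$ we then have $V_b=\{w+w\lambda_b:w\in W\}$, for a homomorphism $\lambda_b\colon W\to V_a$.

Let $M$ be the second line of $G$ on $a$. As net lines, $M$ and $N$ are cosets of $V_a$, so $N=M+w$ with $0\ne w\in W$. In the proof of Proposition \ref{cube}, $\pi_b$ is addition of $w+w\lambda_b$, and $\alpha_b$ is addition of $w\lambda_b$. Therefore
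\[
O_w=\{w\lambda_b:b\in L^*\}
\]
is a subgroup of $V_a$, the map $b\mapsto w\lambda_b$ is a bijection $L^*\to O_w$, and $O(G,N)=G+O_w$. Moreover $T_L(G,N)$ is the group of translations of the addition $+_w$ on $L^*$ defined by
\[
w\lambda_{b+_wb'}=w\lambda_b+w\lambda_{b'}.
\]
So this group depends only on $w$. It determines $+_w$, since the neutral element is always $b_0$.

Let $v,w$ be nonzero elements of $W$. If $O_v\cap O_w\ne0$, then $+_v$ and $+_w$ agree by Corollary \ref{compare}(ii). Suppose that $O_v\cap O_w=0$. Then $v+w\ne0$, as $O_{-w}=O_w$. Given $b,b'\in L^*$, put
\[
d=b+_vb',\qquad e=b+_wb',\qquad f=b+_{v+w}b'.
\]
Then $(v+w)\lambda_f=v\lambda_d+w\lambda_e$, and so
\[
v\lambda_f-v\lambda_d=w\lambda_e-w\lambda_f\in O_v\cap O_w=0 .
\]
Hence $d=f=e$, and again the two additions agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
If all nets satisfy (LD), then Condition (U) holds by Lemma \ref{unique}, and $\mS$ is Moufang by Proposition \ref{sym}.

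Conversely, let $\mS$ be Moufang, and consider a root $(b,L,a,M,c)$. The collineations belonging to it fix all points of $L$ and all lines on $a$, and they are transitive on the lines on $b$ other than $L$. So $Z_a$ is transitive on the class $b$, and hence on the points of each net line of class $a$. In the situation of (LD), the element of $Z_a$ that sends $P$ to $P'$ sends $Q$ to $Q'$, and then $R$ to $R'$. So $R$ and $R'$ are on a line of class $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Veblen}]
We use two known results. First, a thick generalized quadrangle with only regular points, one of which has an affine plane as its net, is symplectic (\cite{Schroth} and \cite[Theorem 6.2.1]{HVM}). So if some $\mN_L$ is an affine plane, then $\mS$ is dual to a symplectic quadrangle, and is Moufang. Second, a net that is not an affine plane, and whose dual satisfies the axiom of Veblen, satisfies (LD) (\cite[\S4]{SVM}, based on Johnson \cite{Johnson}). So in the remaining case Theorem \ref{MT2} applies.
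\end{proof}

\begin{remark}\label{last}
The proof of Theorem \ref{MT2} shows that Condition (U) is also necessary for $\mS$ to be Moufang. So a non-Moufang quadrangle with only regular lines, if one exists, has a line carrying two different Moufang sets $\bM_L(G,z)$. We have not excluded this in general.
\end{remark}

\end{document}
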